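\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{property}[lemma]{Property}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Numerical semigroups with three clusters of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bresinsky asked whether the number of minimal relations of a symmetric numerical semigroup is bounded
in terms of its number of generators. We show that the answer is positive, in every embedding dimension,
for semigroups generated by three arithmetic progressions with a common difference. In order to do this
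we introduce the complex of runs of a semigroup, which gives explicit bounds for all Betti numbers
that are linear in the Cohen--Macaulay type.

The result extends to semigroups whose generators lie in three clusters of bounded width,
however far apart. For four clusters the type no longer bounds the number of relations.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
A numerical semigroup $S$ with $e$ minimal generators defines a monomial curve in affine $e$-space.
The first Betti number $\beta_1(S)$ of this curve counts the minimal relations of $S$, and the last one is
the type $t(S)$. The curve is Gorenstein, that is $t(S)=1$, exactly when $S$ is symmetric.
Herzog \cite{herzog} showed that $\beta_1\le 3$ for $e=3$. For $e=4$ Bresinsky showed that $\beta_1$ is
unbounded \cite{bres1}, but at most $5$ if $S$ is symmetric \cite{bres2}. This led to the problem whether
symmetry, or more generally a bound on the type, bounds the Betti numbers for each fixed $e$.
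We refer to Moscariello and Sammartano \cite{MS} for this problem and its variants.

A negative answer to the unrestricted problem was announced in 2026 (see the references in \cite{chomicz}),
so the question is now for which semigroups such a bound holds. The positive results are of two kinds.
The first kind needs few generators. For $e=4$ the type bounds $\beta_1$ linearly \cite{bres4,chomicz},
and a symmetric semigroup with five generators satisfying $n_1+n_2=n_3+n_4$ has at most $13$ minimal
relations \cite{bres3}. The second kind allows many generators but keeps them together.
Gimenez, Sengupta and Srinivasan \cite{GSS} treat one arithmetic progression, Patil \cite{patil} treats
a progression and one more generator, and Vu \cite{vu} bounds the Betti numbers in terms of the distance
between the extreme generators. For two progressions there is no bound in terms of $e$ alone \cite{bres1,MSS}.

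In this paper we prove a bound that covers both situations.
\begin{theorem}[=Corollary \ref{progressions}]
Let $S$ be generated by three arithmetic progressions with the same difference and with $\ell+3$ terms
in total. If $t$ is the type of $S$ then
\[
\beta_1(S)\le \binom{\ell}{2}+(5t+14)\ell+t+1\quad\text{and}\quad \sum_p\beta_p(S)\le 2^{\ell}(26\ell+2)(t+1).
\]
In particular $\beta_1(S)\le\binom{\ell}{2}+19\ell+2$ if $S$ is symmetric.
\end{theorem}
The first terms and the difference are arbitrary, and a progression may have a single term.
We can also leave terms out. Say that a set of integers is \emph{covered by $r$ clusters of width $w$} if it
is contained in $\bigcup_{i=1}^r\{a_i,a_i+d,\dots,a_i+wd\}$ for some $a_1,\dots,a_r$ and some $d\ge1$.
\begin{theorem}[=Theorems \ref{clusters} and \ref{four}]
For every $w$ there is a constant $C(w)$ such that $\sum_p\beta_p(S)\le C(w)\,t(S)$ whenever the minimal
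generators of $S$ are covered by three clusters of width $w$. For four clusters of width $1$,
no function of $t(S)$ bounds $\beta_1(S)$.
\end{theorem}
This determines the number of clusters for which the type controls the Betti numbers. We do not determine
the least embedding dimension in which Bresinsky's unrestricted problem has a negative answer, and we
do not claim that our four-cluster examples are symmetric.

The curves in the first theorem lie on a cone over a rational normal scroll. Computing syzygies through the
ruling of a scroll is an idea of Schreyer \cite{schreyer}, and section \ref{runs} can be read as an
elementary monomial version of it. The Betti numbers are then governed by a Koszul complex with one variable for
each progression. With three variables this complex is so short that its Euler characteristic bounds the
odd homology by the even homology, and the even homology is controlled by the type.

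After the preliminaries in section \ref{prelim}, we introduce the complex of runs in section \ref{runs}.
In section \ref{main} we prove the bound for progressions, and in section \ref{sectionclusters} we extend
it to clusters. The last section contains examples, including the family with four clusters.

\section{Preliminaries}\label{prelim}

\subsection{Semigroups and modules}
A \emph{numerical semigroup} is a submonoid of $\N$ with finite complement. We fix a field $\kk$.
Let $g=(g_1,\dots,g_n)$ be a list of positive integers, possibly with repetitions, and write
$g_J=\sum_{j\in J}g_j$. A \emph{$g$-module} is a nonempty set $M\subset\Z$ that is bounded below and
satisfies $M+g_j\subset M$ for all $j$. The span $\kk[M]$ of the monomials $z^s$, $s\in M$, is a finitely
generated graded module over $\kk[X_1,\dots,X_n]$, where $X_j$ acts as $z^{g_j}$. We put
\begin{align*}
\beta_p(M;g)&=\dim\Tor_p^{\kk[X_1,\dots,X_n]}(\kk[M],\kk),\\
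\mu(M;g)&=\#\{s\in M: s-g_j\notin M\text{ for all }j\},\\
t(M;g)&=\#\{f\in\Z\setminus M: f+g_j\in M\text{ for all }j\}.
\end{align*}
The elements counted by $\mu$ are the \emph{generators} of $M$. If $M=S$ is a numerical semigroup and $g$
is its list of minimal generators we drop $g$ from the notation. The elements counted by $t(S)$ are the
\emph{pseudo-Frobenius numbers}. For every integer $f'\notin S$ there is a pseudo-Frobenius number in $f'+S$,
namely the largest element of $(f'+S)\setminus S$.

We will use the following standard facts about Koszul homology, for which we refer to \cite{BH} and \cite[Chapter 9]{MiS}.
\begin{property}\label{koszul}\
\begin{itemize}
\item[K1] $\Tor(\kk[M],\kk)$ is the homology of the Koszul complex of $\kk[M]$. The degree $s$ part of
$\Tor_p$ is $\tilde H_{p-1}(\Delta_s;\kk)$, where $\Delta_s=\{J: s-g_J\in M\}$.
\item[K2] We have $\beta_0=\mu$, $\beta_{n-1}=t$ and $\beta_n=0$. If $n\ge2$ then $\sum(-1)^p\beta_p=0$.
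\item[K3] Appending an entry to $g$, such that $M$ remains a module, at most doubles $\sum\beta_p$.
If the new entry is a sum of old ones, then $\beta_p$ is replaced by $\beta_p+\beta_{p-1}$.
\end{itemize}
\end{property}
For K2 note that $X_1$ is a nonzerodivisor on $\kk[M]$, so that $\Tor_{n-1}$ is the socle of
$\kk[M]/X_1\kk[M]$. For K3 note that the new Koszul complex is the cone of an endomorphism of the old one,
which is null-homotopic in the second case.

\subsection{Three variables}
The next lemma is a version of the familiar planar graph bounds for monomial ideals in three variables
\cite[Chapter 3]{MiS}. For a module with one generator it is Herzog's bound.
\begin{lemma}\label{three}
If $E$ is a module for $x=(x_1,x_2,x_3)$ then
\[
\beta_1(E;x)\le3\mu(E;x),\qquad t(E;x)\le2\mu(E;x),\qquad \mu(E;x)\le2t(E;x).
\]
\end{lemma}
\begin{proof}
A complex $\Delta_s$ has at most three vertices. If it is disconnected, $\dim\tilde H_0(\Delta_s)$ is therefore
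at most its number of isolated vertices. Let $i$ be such a vertex and write $s=a+kx_i$ with $a\in E$ and
$k\ge1$ maximal. For $j\ne i$ we have $s-x_i-x_j\notin E$, so $a-x_j\notin E$. Hence $a$ is a generator.
Because $\Delta_s$ has a second vertex, $k$ is the least integer such that $a+kx_i-x_j\in E$ for some
$j\ne i$. So the pair $(a,i)$ determines $s$. This gives the first inequality, and the second follows from K2.

For the third let $c=\gcd(x_1,x_2,x_3)$ and $E^*=\{-s: s\in(E+c\Z)\setminus E\}$. All large multiples of $c$
are sums of the $x_i$, so $E^*$ is bounded below. It is an $x$-module with $\mu(E^*;x)=t(E;x)$ and
$t(E^*;x)=\mu(E;x)$, and we apply the second inequality to it.
\end{proof}

\section{The complex of runs}\label{runs}

In this section we fix integers $d,x_1,x_2,x_3\ge1$ and $\ell_1,\ell_2,\ell_3\ge0$. We put
\[
g_{ij}=x_i+jd\quad(1\le i\le3,\ 0\le j\le\ell_i),\qquad y_i=x_i+\ell_id,\qquad \ell=\ell_1+\ell_2+\ell_3 .
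\]
The list $g=(g_{ij})$ has $\ell+3$ entries. Let $M$ be a $g$-module that contains all large integers,
and abbreviate $\beta_p=\beta_p(M;g)$, $\mu=\mu(M;g)$ and $t=t(M;g)$.

\subsection{Motivation and definition}
If we identify elements of $M$ that differ by $d$, all terms of one progression act in the same way.
Only three operators are left, and what has been forgotten can be recorded by two filtrations.

\begin{definition}
A \emph{run} of $M$ is a maximal arithmetic progression with difference $d$, finite or infinite, that is
contained in $M$. We denote by $V$ the vector space with the runs as basis.
\end{definition}
There are finitely many runs, and each class modulo $d$ contains one infinite run. If $\rho$ is a run then
$\bigcup_j(\rho+g_{ij})$ is a progression with difference $d$ in $M$, so it lies in a unique run $c_i\rho$.
This defines commuting operators $c_1,c_2,c_3$ on $V$.

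\begin{definition}
The \emph{complex of runs} is the Koszul complex $K=V\otimes\bigwedge\langle e_1,e_2,e_3\rangle$ of
$c_1,c_2,c_3$. For $I\subset\{1,2,3\}$ the basis element $\rho\otimes e_I$ has \emph{left end} $\min\rho+x_I$ and
\emph{right end} $\sup\rho+y_I\in\Z\cup\{\infty\}$. Its \emph{class} is the class of its left end modulo $d$.
\end{definition}
For $v\in\Z$ let $K_{[v]}$ be the span of the basis elements of the same class as $v$. Inside it, let $K_{\le v}$
be spanned by those with left end at most $v$, and $K_{\ge v}$ by those with right end at least $v$.
These are subcomplexes, because $c_i\rho$ contains $\rho+x_i$ and $\rho+y_i$. For $u\equiv v \bmod d$ we define
\[
\Phi(K;u,v)=\operatorname{Cone}\bigl(K_{\ge u}\oplus K_{\le v}\to K_{[v]}\bigr)[-1],
\]
where the map is the difference of the inclusions. Its term in homological degree $q$ is
$(K_{\ge u})_q\oplus(K_{\le v})_q\oplus(K_{[v]})_{q+1}$, so it lives in degrees $-1\le q\le3$.
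If $u\le v+d$ the map is surjective, because a left end never exceeds the right end. In that case
\begin{equation}\label{intersection}
\Phi(K;u,v)\simeq K_{\ge u}\cap K_{\le v}.
\end{equation}
The numbers we want to control are
\[
b_q^k=\sum_{v\in\Z}\dim H_q\,\Phi(K;v+kd,v)\qquad(k\ge0).
\]
It follows from \eqref{intersection} that $b_{-1}^0=b_{-1}^1=0$.

\subsection{Comparison with the Betti numbers}
\begin{lemma}\label{compare}
We have $\beta_p\le\sum_{k=0}^{\ell}\binom{\ell}{k}b^k_{p-k}$ for all $p$, and $b_2^{\ell}\le t$.
\end{lemma}
\begin{proof}
Let $W$ have a basis $e_{ij}$ indexed like $g$, and let $\tilde K=V\otimes\bigwedge W$ be the Koszul complex
in which $e_{ij}$ corresponds to the operator $c_i$. Give $\rho\otimes e_J$ the left end $\min\rho+g_J$ and the
right end $\sup\rho+g_J$, and define $\tilde K_{\le v}$, $\tilde K_{\ge u}$ and $\Phi(\tilde K;u,v)$ as before.
The intersection $\tilde K_{\ge s}\cap\tilde K_{\le s}$ is spanned by the $\rho\otimes e_J$ with
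$s-g_J\in\rho$, and it is the degree $s$ part of the Koszul complex of $\kk[M]$. As in \eqref{intersection} we get
\[
H_p\,\Phi(\tilde K;s,s)=\Tor_p(\kk[M],\kk)_s .
\]

The $\ell$ vectors $\epsilon_{ij}=e_{ij}-e_{i,j-1}$, $j\ge1$, correspond to the zero operator.
We complete them to a basis of $W$ in two ways.
\begin{itemize}
\item Add the $e_{i0}$. Give $\epsilon_{ij}$ the weight $g_{ij}$ and $e_{i0}$ the weight $x_i$.
Because $e_{ij}=e_{i0}+\epsilon_{i1}+\dots+\epsilon_{ij}$, each vector of the new basis is a combination of
old ones of the same class and no greater weight, and conversely. So we can use the new basis and its
weights to compute left ends and the spaces $\tilde K_{\le v}$.
\item Add the $e_{i\ell_i}$. Give $\epsilon_{ij}$ the weight $g_{ij}-d$ and $e_{i\ell_i}$ the weight $y_i$.
Because $e_{ij}=e_{i\ell_i}-\epsilon_{i,j+1}-\dots-\epsilon_{i\ell_i}$, we can in the same way use this basis to compute
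right ends and the spaces $\tilde K_{\ge u}$.
\end{itemize}
Let $F^k\subset\tilde K$ be the subcomplex spanned by the products with at least $k$ factors $\epsilon_{ij}$.
Both bases are adapted to this filtration, and they induce the same basis of $F^k/F^{k+1}$.
This quotient is a sum of copies $\epsilon_L\cdot K$ of $K$, one for each set $L$ of $k$ pairs $(i,j)$ with $j\ge1$.
In such a copy the homological degree is raised by $k$, left ends are raised by $g_L$ and right ends by $g_L-kd$.
Therefore $\Phi(\tilde K;s,s)$ has a filtration with quotients
\[
\bigoplus_{|L|=k}\Phi(K;\,s-g_L+kd,\,s-g_L)[k]\qquad(0\le k\le\ell).
\]
Summing over $s$ gives the first statement.

The piece with $k=\ell$ is a subcomplex, and the quotient by it has no terms in degree $\ell+3$.
So $H_{\ell+2}$ of this piece injects into $\Tor_{\ell+2}(\kk[M],\kk)_s$. Summing over $s$ and using K2 we find
$b_2^\ell\le\beta_{\ell+2}=t$.
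\end{proof}

\subsection{Starting points of runs}
Let $U=M\setminus(M+d)$ be the finite set of minima of runs. It is a basis of the
$\kk[X_1,X_2,X_3]$-module $G=\kk[M]/\kk[M\cap(M+d)]$, where $X_i$ acts as $z^{x_i}$.
Put $\gamma_q=\dim\Tor_q^{\kk[X_1,X_2,X_3]}(G,\kk)$.

\begin{lemma}\label{twist}
For all $q$ and $k$ we have $b_q^k\le b_q^{k+1}+\gamma_q$ and $b_q^{k+1}\le b_q^k+\gamma_{q+1}$.
\end{lemma}
\begin{proof}
The minimum of $c_i\rho$ equals $\min\rho+x_i$ if this number is in $U$, and it is smaller otherwise.
Hence $K_{\le v}/K_{\le v-d}$ is the degree $v$ part of the Koszul complex of $G$. Now take the long exact
homology sequence of
\[
0\to\Phi(K;v+kd,v-d)\to\Phi(K;v+kd,v)\to K_{\le v}/K_{\le v-d}\to0
\]
and sum over $v$.
\end{proof}

\begin{lemma}\label{starting}
We have $\gamma_0\le\mu$, $\gamma_1\le7\mu+2t$, $\gamma_2\le6\mu+3t$ and $\gamma_3\le t$.
\end{lemma}
\begin{proof}
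Let $u\in U$. For $j\ge1$ we have $u-g_{ij}\notin M$, since otherwise $u-d=(u-g_{ij})+g_{i,j-1}\in M$.
For the same reason $u-x_i\in M$ implies $u-x_i\in U$. So the monomial generators of $G$ are generators of $M$,
and $\gamma_0\le\mu$.

The number $\gamma_3$ is the dimension of the socle of $G$, so it counts the $u\in U$ with $u+x_i-d\in M$ for all $i$.
For such $u$ the number $f=u-d$ is not in $M$, while $f+x_i\in M$ and $f+g_{ij}=u+g_{i,j-1}\in M$ for $j\ge1$.
Hence $\gamma_3\le t$.

Let $E\subset M$ be the $x$-module generated by $U$, and let $E'=E\setminus U=E\cap(M+d)$.
Then $G=\kk[E]/\kk[E']$ and $\mu(E;x)=\gamma_0$. A number counted by $t(E';x)$ either lies in $U$, and is
counted by $\gamma_3$, or lies outside $E$, and is counted by $t(E;x)$. By lemma \ref{three},
\[
\gamma_1\le\beta_1(E;x)+\mu(E';x)\le3\gamma_0+2(\gamma_3+2\gamma_0)=7\gamma_0+2\gamma_3 .
\]
Finally $\gamma_2=\gamma_1+\gamma_3-\gamma_0\le6\gamma_0+3\gamma_3$, because $G$ has finite length.
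\end{proof}

\section{Three progressions and the type}\label{main}

\begin{theorem}\label{modules}
Let $g$ consist of three arithmetic progressions of positive integers with the same difference and with $\ell+3$ terms in total.
Let $M$ be a $g$-module containing all large integers, with $\mu=\mu(M;g)$ and $t=t(M;g)$. Then
\[
\beta_1(M;g)\le\binom{\ell}{2}\mu+(14\mu+5t)\ell+\mu+t
\quad\text{and}\quad
\sum_p\beta_p(M;g)\le2^{\ell}(26\ell+2)(\mu+t).
\]
\end{theorem}

The proof needs one more lemma, which concerns the numbers $b_q^k$ with $k=0$.
\begin{lemma}\label{euler}
The numbers $b_q^0$ are finite, $b_0^0\le\mu$ and $b_1^0+b_3^0=b_0^0+b_2^0$.
\end{lemma}
\begin{proof}
By \eqref{intersection} we can work with $K(v)=K_{\ge v}\cap K_{\le v}$. For $v\ll0$ this complex is zero.
For $v\gg0$ it involves only infinite runs, one for each $I$, so it is the Koszul complex of $(1,1,1)$ on $\kk$
and is exact. This proves finiteness.

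In degree $0$, $K(v)$ is spanned by the run containing $v$ if $v\in M$, and it is zero otherwise.
If $v-g_{ij}$ lies in a run $\rho$, then $\rho\otimes e_i$ belongs to $K(v)$ and its boundary is the run containing $v$.
So $H_0K(v)$ can be nonzero only if $v$ is a generator of $M$, and $b_0^0\le\mu$.

The element $\rho\otimes e_I$ belongs to $K(v)$ for the $v$ in its class that lie between its two ends. Hence
\[
(1-z^d)\sum_v\chi(K(v))z^v=\sum_{\rho}z^{\min\rho}\prod_{i=1}^3(1-z^{x_i})
-\sum_{\rho\text{ finite}}z^{\max\rho+d}\prod_{i=1}^3(1-z^{y_i}).
\]
The right hand side vanishes to order at least $3$ at $z=1$ and $1-z^d$ has a simple zero there.
So the Laurent polynomial $\sum_v\chi(K(v))z^v$ vanishes at $z=1$, which is the last statement.
\end{proof}

\begin{proof}[Proof of theorem \ref{modules}]
We first go down from $k=\ell$ to $k=0$. Lemmas \ref{compare} and \ref{twist} give
$b_2^0\le b_2^\ell+\ell\gamma_2\le t+\ell\gamma_2$, so by lemmas \ref{euler} and \ref{starting}
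\[
b_1^0+b_3^0=b_0^0+b_2^0\le\mu+t+(6\mu+3t)\ell .
\]
Next we go up again with the second inequality of lemma \ref{twist}. It gives
$b_0^1\le b_0^0+\gamma_1\le8\mu+2t$ and $b_{-1}^2\le b_{-1}^1+\gamma_0\le\mu$. The bound for $\beta_1$ follows from
\[
\beta_1\le b_1^0+\ell\,b_0^1+\binom{\ell}{2}b_{-1}^2 .
\]
In the same way we get for $0\le k\le\ell$
\[
\sum_qb_q^k\le\sum_qb_q^0+k\sum_q\gamma_q\le2(\mu+t)+(12\mu+6t)\ell+(14\mu+6t)\ell\le(26\ell+2)(\mu+t),
\]
and lemma \ref{compare} gives the bound for the sum of the Betti numbers.
\end{proof}

\begin{corollary}\label{progressions}
Let $S$ be a numerical semigroup of type $t$, generated by three arithmetic progressions with the same difference
and with $\ell+3$ terms in total. Then
\[
\beta_1(S)\le \binom{\ell}{2}+(5t+14)\ell+t+1\quad\text{and}\quad \sum_p\beta_p(S)\le 2^{\ell}(26\ell+2)(t+1).
\]
\end{corollary}
\begin{proof}
For $M=S$ we have $\mu(S;g)=1$ and $t(S;g)=t$. The list $g$ contains the minimal generators, so
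$\beta_p(S)\le\beta_p(S;g)$ by K3.
\end{proof}

\begin{remark}
The number three is used twice. Lemma \ref{three} is special to three variables. Moreover, with four
progressions the type would control $b_3^0$ instead of $b_2^0$, and then $b_1^0$ and $b_2^0$ could grow together
without changing the Euler characteristic.
\end{remark}

\section{From progressions to clusters}\label{sectionclusters}

If terms of the progressions are missing, the operators $c_i$ need not exist. We get around this by regarding
$S$ as a module over suitable multiples of its generators.

\begin{theorem}\label{clusters}
Suppose that the $e$ minimal generators of $S$ are covered by three clusters of width $w\ge1$,
so that $e\le3w+3$. If $m=\lcm(1,\dots,w)$ then
\[
\sum_p\beta_p(S)\le20\,(2m)^e\,t(S).
\]
\end{theorem}
\begin{proof}
Let $A_i$ be the set of minimal generators in the $i$-th cluster. After repeating a cluster if necessary, we can assume
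that each $A_i$ is nonempty. Write $\max A_i-\min A_i=w_id$ with $0\le w_i\le w$. If $w_i=0$ we put the
element of $A_i$ in a list $g$. Otherwise we put $x_i=\frac m{w_i}\min A_i$ and $y_i=\frac m{w_i}\max A_i$ in the list.
Then $g$ consists of three progressions with difference $md$, we have $\ell\le3$, and $S$ is a $g$-module.

For every minimal generator $a$, the number $ma$ is a sum of entries of $g$. This is clear if $w_i=0$, and otherwise
$a=\min A_i+jd$ gives $ma=(w_i-j)x_i+jy_i$. So a generator of the $g$-module $S$ involves each $a$ fewer than $m$ times,
and $\mu:=\mu(S;g)\le m^e$.

Let $f'$ be counted by $t(S;g)$ and choose a pseudo-Frobenius number $f\in f'+S$. If $f-f'-g_j\in S$ for an entry $g_j$
of $g$, then $f=(f-f'-g_j)+(f'+g_j)\in S$, which is false. So $f-f'$ is a generator of the $g$-module $S$,
and $t(S;g)\le\mu\,t(S)$. Theorem \ref{modules} now gives
\[
\sum_p\beta_p(S;g)\le2^\ell\cdot80\cdot2\mu\,t(S).
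\]
Let $g'$ be the concatenation of $g$ and the list of minimal generators. Both parts of K3 apply to it:
\[
2^{\ell+3}\sum_p\beta_p(S)=\sum_p\beta_p(S;g')\le2^e\sum_p\beta_p(S;g).
\]
The theorem follows from these two estimates.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Any two integers form a progression, so corollary \ref{progressions} applies with $\ell=1$ to every semigroup with
four generators. It applies with $\ell=2$ to five generators that satisfy $n_1+n_2=n_3+n_4$ or $n_1+n_2=2n_3$.
This recovers the boundedness statements of \cite{bres2,bres3,bres4}, with different constants.
\end{example}

\begin{example}
The corollary also applies to a progression of any length together with two arbitrary generators, and to two
progressions with the same difference together with one arbitrary generator. In particular it applies to the
concatenations of arithmetic sequences of \cite{MSS}. In each of these classes, and for a fixed number of terms,
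a family has unboundedly many relations only if it has unbounded type.
\end{example}

Our last example shows that three clusters cannot be replaced by four. Its generators are the corners of a cube.
The dilates of this cube are arranged almost like the black cells of a three-dimensional chessboard.
They first meet along entire edges, which produces many relations, while the white cells shrink to points,
which keeps the type bounded.

\begin{theorem}\label{four}
Let $D\ge30$ be a multiple of $3$ and put
\[
B=2D+1,\qquad A=2D^2+2D+1,\qquad N=2D^3+2D^2-1.
\]
Let $S$ be generated by the four pairs $a,a+1$ with $a\in\{N,\,N+B,\,N+A,\,N+A+B\}$.
Then $\beta_1(S)\ge D/3$ and $t(S)<10^5$.
\end{theorem}
\begin{proof}
The eight generators are distinct and lie in $[N,2N)$, so they are minimal.
A point $x=(h;x_1,x_2,x_3)\in\Z^4$ has \emph{level} $h$ and \emph{represents} the number $hN+x_1A+x_2B+x_3$.
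We put $x_{k'}=h-x_k$. This gives six coordinates, grouped into three \emph{axes} $\{k,k'\}$, and we write $\zeta'$
for the other index on the axis of $\zeta$. Let $C$ be the set of points whose six coordinates are nonnegative.
It is the monoid generated by its eight points of level $1$, so $S$ is the set of numbers represented by $C$.

Consider the following six points $P_\zeta$, whose coordinates we denote by $P_\zeta[\xi]$.
\[
\begin{array}{c|cc|cc|cc}
 &1&1'&2&2'&3&3'\\ \hline
P_1&-1&2D+1&D&D&D&D\\
P_{1'}&2D-1&-1&D-1&D-1&D-1&D-1\\
P_2&D&D-1&-1&2D&D-1&D\\
P_{2'}&D-2&D+1&2D&-1&D&D-1\\
P_3&D-1&D&D&D-1&-1&2D\\
P_{3'}&D-1&D&D-1&D&2D&-1
\end{array}
\]
They all represent $F=2DN-1$. We have $P_k=O+v_k$ and $P_{k'}=O-v_k$, where
\begin{gather*}
O=(2D-1;\,D-1,\,D-\tfrac12,\,D-\tfrac12),\qquad v_1=(1;\,-D,\,\tfrac12,\,\tfrac12),\\
v_2=(0;\,1,\,-D-\tfrac12,\,-\tfrac12),\qquad v_3=(0;\,0,\,\tfrac12,\,-D-\tfrac12).
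\end{gather*}
The integral vectors $v_1-v_3$, $v_2-v_3$, $2v_3$ represent $0$ and are unitriangular in $(h,x_1,x_2)$, so they form a basis
of the lattice of points representing $0$. This lattice therefore consists of the vectors $m\cdot v=\sum m_kv_k$ with
$m\in\Z^3$ and $\sum m_k$ even. Writing $|m|=\max|m_k|$ we have
\begin{equation}\label{error}
|(m\cdot v)_k+Dm_k|\le\tfrac32|m|\qquad(k=1,2,3).
\end{equation}

\emph{Step 1: there are many relations.} For an integer $l$ with $D/3\le l\le2D/3$ let $x=(D+1;0,0,l)$, and let $s$ be the number it
represents. A point of $C$ representing $s$ has the form $x+m\cdot v$. Its level is at most $D+1$ because $s<(D+2)N$,
so its coordinates lie in $[0,D+1]$. By \eqref{error} this forces first $|m|\le1$, and then $m_3=0$ and $m_1,m_2\in\{0,-1\}$.
So the only such points are $x$ and $x-v_1-v_2=(D;D-1,D,l)$. The first is a sum of generators with $x_2=0$ only, and the second
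of generators with $x_2=1$ only. Hence $\Delta_s$ is disconnected, and $\beta_1(S)\ge D/3$ by K1.

\emph{Step 2: $F\notin S$.} A point of $C$ representing $F$ has the form $O+m\cdot v$ with $\sum m_k$ odd.
Its level is at most $2D-1$, so $m_1\le0$, and $|m|\le1$ by \eqref{error}. The points $P_\zeta$ are not in $C$, so
$m=(-1,\pm1,\pm1)$. The level is then $2D-2$, while the coordinate with index $2$ equals
$D-1-m_2(D+\frac12)+\frac12m_3$. This is at most $-1$ or at least $2D-1$, a contradiction.

\emph{Step 3: moving a representative.} If $\zeta,\xi,\theta$ lie on three different axes, the table shows that the levels of
$P_\zeta$ and $P_\xi$ differ by at most $1$, and that
\[
D-2\le P_\zeta[\xi]\le D+1,\qquad |P_\zeta[\theta]-P_\xi[\theta]|\le1,\qquad P_\xi[\zeta']\ge P_\zeta[\xi']-1 .
\]
Let $x$ be a point of level $h$ with $x_\zeta\in\{-1,-2\}$, whose coordinates on the other two axes are at least $-1$.
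Call an index $\xi$ on one of these two axes \emph{large} for $(x,\zeta)$ if $x_\xi>P_\zeta[\xi]$.
In that case $x^*=x-P_\zeta+P_\xi$ represents the same number as $x$. Using
$P_\zeta[\zeta']=P_\zeta[\xi]+P_\zeta[\xi']+1$ and $x_{\zeta'}\ge h+1$ we find
\begin{gather}
x^*_\xi\ge\max(0,\,x_\xi-D-2),\qquad x^*_\zeta\ge D-3,\qquad x^*_{\xi'}\ge D-3,\label{move1}\\
x^*_{\zeta'}\ge h-P_\zeta[\xi]+P_\xi[\zeta']-P_\zeta[\xi']\ge h-D-2,\label{move2}
\end{gather}
and the two coordinates on the third axis change by at most $1$.

\emph{Step 4: the type is bounded.} Let $f\ne F$ be a pseudo-Frobenius number. By step 2, neither $f$ nor $F-f$ lies in $S$.
Because $f+N\in S$, the number $f$ is represented by a point $x$ whose coordinates are all at least $-1$, and $x_\zeta=-1$
for some $\zeta$. There is a large index for $(x,\zeta)$, since otherwise $P_\zeta-x\in C$. Choose a large index $\xi$
with $x_\xi$ maximal. The point $x^*$ is not in $C$, so by \eqref{move1} it has a negative coordinate either at $\zeta'$ or on the third axis.
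Let $h$ be the level of $x$.

Suppose first that $h\ge D+10$. By \eqref{move2} the negative coordinate is some $x^*_\theta\in\{-1,-2\}$ on the third axis.
Then $x_\theta\le0$, so $x_{\theta'}\ge h$ and $\theta'$ is large, and therefore $x_\xi\ge h$. Thus $x^*$ has level at least $D+9$,
and its four coordinates off the axis of $\theta$ are at least $8$. If $(x^*,\theta)$ had a large index, a second move would
end in $C$. So these four coordinates of $P_\theta-x^*$ are nonnegative, and its $\theta$-coordinate is $0$ or $1$.
This point represents $F-f$ and is not in $C$. It must therefore have level $0$ and $\theta$-coordinate $1$, and its four coordinates
off that axis vanish. This leaves at most $6$ values for $f$.

Suppose now that $h\le D+9$. From $x_\xi\ge D-1$ we get $h\ge D-2$ and $x_{\xi'}\le10$. We claim that $x_\theta\le11$ for some
$\theta$ on the third axis. If not, both coordinates of $x$ on that axis lie in $[12,D-3]$, so $x^*_{\zeta'}<0$.
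Since $h=x_\xi+x_{\xi'}\ge P_\zeta[\xi]$, inequality \eqref{move2} forces
\[
h=P_\zeta[\xi],\qquad x_{\xi'}=-1,\qquad P_\xi[\zeta']=P_\zeta[\xi']-1 .
\]
From $P_\xi+P_{\xi'}=P_\zeta+P_{\zeta'}$ we then get $P_{\xi'}[\zeta']=P_\zeta[\xi]+1=x_{\zeta'}$.
So the coordinates of $P_{\xi'}-x$ at $\xi'$ and $\zeta'$ are zero, and the other four are positive by the bounds above.
This gives $F-f\in S$, a contradiction that proves the claim. The point $x$ is now determined by $(\zeta,\xi,\theta)$ and by
$h$, $x_{\xi'}$ and $x_\theta$, for which there are at most $48\cdot12\cdot12\cdot13$ choices.

Altogether $t(S)\le1+6+48\cdot12\cdot12\cdot13<10^5$.
\end{proof}

\end{document}
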